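# Multipole quantum droplets of arbitrary order in one-dimensional Bose-Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a one-dimensional Bose-Bose mixture with the Lee-Huang-Yang correction supports self-bound multipoles with any number of nodes. For unequal chemical potentials below the single-component cutoffs, the existence criterion is necessary and sufficient and is the same for all orders: an explicit cubic polynomial must take a negative value. This gives the flat-top boundary in closed form. The nodes can be placed in whichever species has the lower chemical potential, and the intra-species couplings may be equal. We also construct a two-parameter family of spectrally stable multipoles of every order, with a weak nodal component inside a broad droplet.

## Introduction

Quantum fluctuations can bind a Bose-Bose mixture into a quantum droplet (QD) [1]. In one dimension they provide an attraction that balances the residual meanfield repulsion [2]. When both species share one wavefunction, the QDs are known explicitly and have no nodes [2,3].

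Two-component mixtures have more states. Mithun *et al.* [4] studied asymmetric QDs, including approximate dipoles in a strongly imbalanced limit. Kartashov and Zezyulin [5] computed dipoles and tripoles, in which one component has one or two zeros. For their coupling constants, these states fill a nearly triangular domain of chemical potentials, and the stable part shrinks from dipoles to tripoles. Later work addressed the spectra of nodeless two-component QDs [6,7] and fronts and holes in elongated mixtures [8]. To our knowledge, higher multipoles have not been obtained in this model, and neither existence nor stability has been proved for any order.

In this Letter we prove the existence of all orders in an explicit domain with a sharp flat-top boundary (Theorem 1). We then show that every order has stable representatives (Theorem 2). Both results hold for all admissible couplings.

Several tools come from earlier work. Node-diminishing flows were combined with symmetry arguments for cubic systems in Refs. [9,10], and the monotonicity argument is Struwe's [11]. The role of negative-energy modes in multi-hump vector solitons is known from Refs. [12,13]. The operator factorization is a case of an identity in Ref. [14]; see also Ref. [15].

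## Model

We use the equations of Refs. [2,5],

$$i\partial_t\psi_j=-\tfrac12\partial_x^2\psi_j+\frac{\partial E}{\partial n_j}\psi_j,\qquad n_j=|\psi_j|^2,\quad j=1,2,$$

$$E=\tfrac12\left(G_1n_1^2+2G_{12}n_1n_2+G_2n_2^2\right)-\frac{2}{3\pi}(g_1n_1+g_2n_2)^{3/2}.$$

Here $G_{1,2}=g_{1,2}+\xi g_{2,1}$, $G_{12}=-(1-\xi)\sqrt{g_1g_2}$ and $\xi=2\delta\sqrt{g_1g_2}/(g_1+g_2)^2$. We assume $g_{1,2}>0$ and $0<\delta<\sqrt{g_1g_2}$. Then $G_{12}<0$, and the matrix $G$ of the quadratic part is positive definite.

Real stationary states $\psi_j=e^{-i\mu_jt}u_j(x)$ obey

$$u_j''=\partial_jW(u)=F_j(u)u_j,\qquad W=E(u_1^2,u_2^2)-\mu_1u_1^2-\mu_2u_2^2,\tag{1}$$

where $F_j=2(\partial E/\partial n_j-\mu_j)$ and $W\in C^2$. Each $F_j$ decreases with the density of the other species. The zeros of a nonzero component are simple. Equation (1) has the action and first integral

$$S=\int\left[\tfrac12|u'|^2+W\right]dx,\qquad H=\tfrac12|u'|^2-W.$$

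A *droplet* is a nonzero solution vanishing at infinity. It is a *multipole of order $k$* if one component has exactly $k$ zeros and the other is positive. Dipoles and tripoles have $k=1$ and $k=2$.

## Classification of solutions

Species $j$ alone forms a droplet for $\mu_j^{co}<\mu_j<0$, where $\mu_j^{co}=-2g_j^3/(9\pi^2G_j)$. For the mixture, put $(u_1^2,u_2^2)=r^2\nu$ with $\nu=(c,1-c)$, and define

$$\Gamma=\nu\cdot G\nu,\qquad g=g_1c+g_2(1-c),\qquad f(c)=-(\mu\cdot\nu)\Gamma-\frac{2g^3}{9\pi^2}.$$

The polynomial $f$ has degree at most three, and

$$W=r^2\left[\frac\Gamma2\left(r-\frac{2g^{3/2}}{3\pi\Gamma}\right)^2+\frac{f(c)}{\Gamma}\right].\tag{2}$$

The conditions $\mu_j<\mu_j^{co}$ mean that $f(0)>0$ and $f(1)>0$.

**Theorem 1.** *Let $\mu_1<\mu_1^{co}$ and $\mu_2<\mu_2^{co}$.*

*(a) If $f\ge0$ on $[0,1]$, there is no droplet of any nodal structure.*

*(b) Suppose $f<0$ somewhere on $[0,1]$. If $\mu_1<\mu_2$, then for every $k\ge0$ there is a droplet in which $u_2$ is positive and even, and $u_1$ has parity $(-1)^k$ and exactly $k$ zeros. If $\mu_2<\mu_1$, the same holds with the components interchanged.*

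The domain in (b) is never empty. At $\mu_j=\mu_j^{co}$, dropping the negative $G_{12}$ term gives

$$f\le\frac{2}{9\pi^2}z_1z_2\left[(\vartheta-3)z_1+(\vartheta^{-1}-3)z_2\right],\qquad z_j=g_j\nu_j,\quad \vartheta=\frac{G_1g_2^2}{G_2g_1^2},$$

which is negative for suitable $c$.

Cases (a) and (b) meet where $f$ has a double root. Solving $f=f'=0$ gives the zero-pressure curve

$$\mu_j=-\frac{2g^3}{9\pi^2\Gamma}\left[\frac{3g_j}{g}-\frac{2(G\nu)_j}{\Gamma}\right],\qquad 0<c<1,\tag{3}$$

restricted to $\mu_j<\mu_j^{co}$. The number of atoms in any droplet diverges as this curve is approached. Otherwise the profiles, which are uniformly bounded by the maximum principle, could be centered at their maxima and would converge to a droplet forbidden by (a).

For the couplings of Ref. [5] ($g_1=0.639$, $g_2=2.269$, $\delta\approx0.204$), the domain is a curvilinear triangle with vertices

$$(\mu_1,\mu_2)\approx(-0.716,-0.114),\quad(-0.008,-0.114),\quad(-0.008,-1.24).$$

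The diagonal crosses curve (3) at $\mu_1=\mu_2\approx-0.476$. The part $\mu_1<\mu_2$ contains all orders of the type found in Ref. [5]. The part $\mu_2<\mu_1$ contains all orders of the opposite type, with nodes in the second species.

**Proof of (a).** By Eq. (2), $W\ge0$. Let $u$ be a droplet. It decays exponentially because $\mu_j<0$. Define the running maxima $\bar u_j(x)=\sup_{y\le x}|u_j(y)|$, which increase from $0$ to $A_j=\max|u_j|$.

Where $\bar u_j=|u_j|$, the monotonicity of $F_j$ gives $\partial_jW(\bar u)\,\bar u_j'\le u_j''u_j'$ almost everywhere. The rest of the line consists of intervals $(x_1,x_2)$ on which $\bar u_j$ is constant. Each starts at a local maximum of $|u_j|$, so

$$\int_{x_1}^{x_2}u_j''u_j'\,dx=\tfrac12u_j'(x_2)^2\ge0.$$

Since $\int_{\mathbb R}u_j''u_j'\,dx=0$, we obtain

$$W(A)=\sum_j\int\partial_jW(\bar u)\,\bar u_j'\,dx\le0.$$

Thus $A$ minimizes $W$, and $\nabla W(A)=0$.

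Take $j$ with $A_j>0$. Near a point where $|u_j|=A_j$, the function $z=A_j-|u_j|\ge0$ satisfies $z''\le Cz$, again by the monotonicity of $F_j$. At that point $z=z'=0$, so $z$ vanishes nearby. The set $\{|u_j|=A_j\}$ is therefore open and closed, which contradicts decay. ∎

**Proof of (b).** Let $\mu_1<\mu_2$. We use two facts.

(i) *The origin is the only point where $W=0$ and $\nabla W=0$.* By Eq. (2), another such point would give a multiple root of $f$ in $(0,1)$. But $f$ is positive at both ends and negative somewhere between, so it has exactly two simple roots there.

(ii) *A bounded nonzero solution on $\mathbb R$ with $H\ge0$ has no identically zero component.* On the axes $W\ge{\rm const}\,|u|^2$ with a positive constant. The remaining component would obey $|u_j'|\ge{\rm const}\,|u_j|$ and be unbounded.

Since $F_j(0)=-2\mu_j$, we can fix $\eta,\alpha>0$ and $0<p_0<p_2<p_1$ such that

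$$W\ge\alpha|u|^2,\qquad F_1\ge p_1^2,\qquad p_0^2\le F_2\le p_2^2\qquad\text{for }|u|\le\eta.\tag{4}$$

We first solve Eq. (1) in a box $|x|<T$ with $u(\pm T)=0$, and then remove the box.

*Step 1: a map that lowers the action and creates no nodes.* Set $x=Ty$, $\varepsilon=T^{-2}$, $v(y)=u(x)$ and

$$I_\varepsilon(v)=\int_{-1}^1\left[\tfrac\varepsilon2|v'|^2+W(v)\right]dy=S/T.$$

Choose $a$ with $a_{1,2}>0$ and $W(a)<0$. Choose $R>|a|$ such that $v\cdot\nabla W>0$ for $|v|\ge R/2$. For large $M$, throughout the ball $|v|\le R$,

$$|F_j|<M,\qquad\|\nabla^2W\|\le M,\qquad|v-\nabla W/M|\le R.$$

Put $m=\lfloor k/2\rfloor$. Let $X$ consist of those $v\in H_0^1$ for which:

- $|v|\le R$;
- $v_2$ is even and nonnegative;
- $v_1$ has parity $(-1)^k$ and at most $m$ sign changes in $(0,1)$.

Let $Y\subset X$ be the subset where $v_1\equiv0$ or $v_1$ has exactly $m$ sign changes in $(0,1)$. Define $w=Kv$ by

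$$-\varepsilon w_j''+Mw_j=[M-F_j(v)]v_j,\qquad w(\pm1)=0.\tag{5}$$

The Green function is positive with integral at most $1/M$. Hence $K$ preserves the ball and the sign of $v_2$, and it clearly preserves parities.

Multiply Eq. (5) by $w_1$ and integrate over a nodal interval of $w_1$ in $(0,1)$. The boundary terms vanish, so $v_1$ has the sign of $w_1$ somewhere in that interval. Thus $K$ creates no sign changes. Also, $w_1\equiv0$ only if $v_1\equiv0$. Consequently $K$ maps $X$ continuously into $X$, and

$$Kv\in Y\ \Longrightarrow\ v\in Y.\tag{6}$$

Taylor's formula and Eq. (5) give, with $L^2$ norms,

$$I_\varepsilon(v)-I_\varepsilon(Kv)\ge\tfrac\varepsilon2\|(Kv-v)'\|^2+\tfrac M2\|Kv-v\|^2.\tag{7}$$

*Step 2: a minimax level.* Let $\mathcal F_\varepsilon$ be the class of continuous maps $\gamma:[-1,1]^{m+1}\to X$ such that $\gamma(0)=0$, $\gamma(-\mathbf t)=(-\gamma_1,\gamma_2)(\mathbf t)$, and $I_\varepsilon\circ\gamma<0$ on the boundary of the cube. This class is invariant under $K$. Define

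$$J(\varepsilon)=\inf_{\gamma\in\mathcal F_\varepsilon}\ \sup_{\gamma(\mathbf t)\in Y}I_\varepsilon(\gamma(\mathbf t)).$$

The function $J$ is nondecreasing. We claim that, for small $\varepsilon$,

$$C_0\sqrt\varepsilon\le J(\varepsilon)\le C_1\sqrt\varepsilon,\qquad C_0>0.\tag{8}$$

For the upper bound, let $\phi_t(x)$, $0\le t\le1$, be the following path. A tent of base 2 grows from height 0 to height 1. A plateau is then inserted at its top and widened to length $\Lambda$. The action of $a\phi_t$ is at most a constant $C$ independent of $\Lambda$. At $t=1$ it is at most $C-\Lambda|W(a)|$. Fix $\Lambda$ with $\Lambda|W(a)|>(m+1)C$. For large $T$, place $m+1$ disjoint copies in $(0,T)$,

$$\gamma(\mathbf t)=\sum_{i=0}^m(a_1\,{\rm sgn}\,t_i,\ a_2)\,\phi_{|t_i|}(x-x_i),$$

and extend by parity. This map lies in $\mathcal F_\varepsilon$ and has $S\le2(m+1)C$.

For the lower bound, take any $\gamma\in\mathcal F_\varepsilon$. The set $O=\{\mathbf t:\|\gamma(\mathbf t)\|_\infty<\eta\}$ is a symmetric neighborhood of zero. By (4), its closure misses the boundary of the cube. The Borsuk-Ulam theorem gives $\mathbf t\in\partial O$ at which the $m$ odd functions $\int_0^1y^i\gamma_1(\mathbf t)\,dy$, $0\le i<m$, all vanish. A nonzero function with these vanishing moments changes sign at least $m$ times, so $\gamma(\mathbf t)\in Y$. Its maximum modulus is $\eta$, and therefore

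$$S\ge\sqrt{2\alpha}\int|u||u'|\,dx\ge\sqrt{2\alpha}\,\eta^2.$$

*Step 3: solutions in the box.* Averaging $J'$ over intervals $(\varepsilon_0,2\varepsilon_0)$ and using (8), we find arbitrarily small $\varepsilon$ at which $J'(\varepsilon)$ exists and is at most $2C_1/\sqrt\varepsilon$. Fix such an $\varepsilon$.

For small $\tau>0$, choose $\gamma\in\mathcal F_{\varepsilon+\tau}$ whose supremum is at most $J(\varepsilon+\tau)+\tau$. Since $K\gamma\in\mathcal F_\varepsilon$, some $v=\gamma(\mathbf t)$ has $Kv\in Y$ and $I_\varepsilon(Kv)\ge J(\varepsilon)-\tau$. By (6), $v\in Y$, and so

$$J(\varepsilon)-\tau\le I_\varepsilon(Kv)\le I_\varepsilon(v)\le J(\varepsilon+\tau)+\tau-\tfrac\tau2\|v'\|^2.$$

As $\tau\to0$, this gives $\|v'\|^2\le2J'(\varepsilon)+4+o(1)$. By (7), it also gives $Kv-v\to0$ in $H^1$. The functions $Kv$ are bounded in $C^2$, so a subsequence converges in $C^1$ to a fixed point of $K$ at level $J(\varepsilon)$.

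Returning to $x$, we have solutions of Eq. (1) for arbitrarily large $T$, with

$$|u|\le R,\qquad S\ge C_0,\qquad\int_{-T}^T|u'|^2dx\le C.\tag{9}$$

Odd reflections at the walls extend them to $\mathbb R$. Moreover $H=|u'(T)|^2/2\ge0$ and $S=\int|u'|^2dx-2TH$. Hence

$$0\le H\le C/T.\tag{10}$$

By (ii), both components are nonzero. Their zeros are simple, so $C^1$ convergence preserves the number of sign changes. Thus $u_2>0$ inside the box, and $u_1$ has exactly $k$ interior zeros.

*Step 4: removing the box.* As $T\to\infty$, any sequence of translates has a subsequence converging locally in $C^1$ to a bounded solution with $H=0$. Let $\Sigma=\{|x|\le T:|u(x)|\ge\eta\}$. This set is symmetric. It is nonempty because $F_j\le0$ at a maximum of $|u_j|$.

For large $T$, the integral $\int_{x-1}^{x+1}|u'|^2$ has a uniform positive lower bound on $\Sigma$. Otherwise a limit would be a nonzero equilibrium with $W=0$, contrary to (i). By (9), $\Sigma$ is covered by a bounded number of intervals of length 4.

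Suppose that $\Sigma$ has a gap whose length tends to infinity. At both ends of the gap $|u|=\eta$, and there $u_2\ge\eta'>0$ uniformly. Indeed, otherwise a limit would have $u_2=u_2'=0$ at a point, contrary to (ii).

Let $d(x)$ be the distance to the nearer end of the gap. By (4) and the maximum principle,

$$|u_1|\le2\eta e^{-p_1d},\qquad u_2\le2\eta e^{-p_0d}.$$

So $u_2$ attains its minimum over the gap at an interior point $z$, with $u_2'(z)=0$ and $u_2(z)\to0$. From $u_2''\le p_2^2u_2$ we get $u_2(x)\le u_2(z)\cosh p_2(x-z)$. Therefore

$$u_2(z)\ge\eta'e^{-p_2d(z)},\qquad d(z)\to\infty.$$

The bound on $u_1$ and Eq. (1) give $|u_1'(z)|\le Ce^{-p_1d(z)}$. Evaluating the first integral at $z$,

$$H\le Ce^{-2p_1d(z)}-\alpha\eta'^2e^{-2p_2d(z)}<0$$

for large $T$, because $p_1>p_2$. This contradicts (10). Physically, the slower tails of the nodeless species attract neighboring humps and prevent splitting.

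Hence $\Sigma$ stays in a fixed interval $(-x_0,x_0)$. Outside it, $|u_1|$ is convex and vanishes at the wall, so all $k$ zeros lie inside. A subsequence converges to a nonzero solution, which decays exponentially by (4). Both its components are nonzero by (ii). It follows that $u_2>0$ and that $u_1$ has exactly $k$ zeros. The argument is symmetric in the two species. ∎

## Stability

Writing $\psi_j=e^{-i\mu_jt}(u_j+P_j+iQ_j)$ and linearizing gives the generator

$$\mathcal A(P,Q)=(L_-Q,-L_+P),$$

$$L_-=\tfrac12\left(-\partial_x^2+{\rm diag}\,F_j\right),\qquad L_+=\tfrac12\left(-\partial_x^2+\nabla^2W\right).$$

It conserves the energy $\mathcal L=\langle P,L_+P\rangle+\langle Q,L_-Q\rangle$. A droplet is *spectrally stable* if the spectrum of $\mathcal A$ is purely imaginary.

For $\mu_2^{co}<\mu_2<0$ the single-component droplet is [2,3]

$$U=\frac{b(1-B^2)}{1+B\cosh\kappa x},\qquad b=\frac{2g_2^{3/2}}{3\pi G_2},\qquad B^2=1-\frac{\mu_2}{\mu_2^{co}},\qquad\kappa^2=-2\mu_2.$$

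Define its length $\ell$ by $B=2e^{-\kappa_0\ell/2}$, with $\kappa_0^2=-2\mu_2^{co}$. The first species sees the operator

$$h=-\tfrac12\partial_x^2+V(U),\qquad V(U)=G_{12}U^2-g_1\sqrt{g_2}\,U/\pi.$$

Denote its levels by $e_0<e_1<\dots$ and its normalized eigenfunctions by $\chi_j$. All levels exceed $\mu_*=V(b)<0$.

**Theorem 2.** *For every $k\ge1$ there is $\ell_k$ with the following property. For each $\ell>\ell_k$ and all sufficiently small $s>0$, there is a spectrally stable multipole of order $k$ such that $u_1/s\to\chi_k$ and $u_2\to U$ in $H^2$, and $\mu_1\to e_k$, as $s\to0$.*

These states continue the "first group" of Ref. [5] to all orders. Such a multipole has $k$ negative-energy modes, and the proof shows that none of them is resonant.

**Proof.** *Step 1: modes of the first species.* Up to a uniform error that is exponentially small in $\ell$, $V(U)$ equals $V_0(|x|-\ell/2)$, where $V_0(y)=V\big(b/(1+e^{\kappa_0y})\big)$. The levels change by no more than this error.

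Consider the solution of

$$-\tfrac12\chi''+V_0\chi=(\mu_*+q^2/2)\chi$$

that behaves as $e^{-py}$ at $+\infty$, with $p=(2|\mu_*|-q^2)^{1/2}$. Since $V_0$ reaches its limits exponentially, $\chi$ is analytic in $p$, including at $p=0$. At $-\infty$ it is exponentially close to $\alpha_1\cos qy-\alpha_2q^{-1}\sin qy$, with $\alpha_{1,2}$ analytic in $p$.

For $q=0$ the solution is positive, convex and decreasing, so $\alpha_2>0$. Hence $\chi\simeq A\sin(\theta-qy)$, where $\tan\theta=q\alpha_1/\alpha_2$. The phase $\theta(q)$ is odd and analytic for $q^2<2|\mu_*|$.

This phase is not linear. At $p=0$, the function $\partial_p\chi$ solves the same equation as $\chi$. The two are independent, since they behave as $-y$ and $1$ at $+\infty$. Independence at $-\infty$ requires $\partial_p\theta\ne0$, whereas a linear function of $q$ has $\partial_p\theta=0$ at $p=0$. Thus

$$\theta=\theta_1q+\theta_rq^r+\dots,\qquad r\ge3\text{ odd},\quad\theta_r\ne0.$$

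The even and odd conditions at $x=0$ give $q\ell+2\theta(q)=(j+1)\pi$, up to exponentially small terms. With $\tilde\ell=\ell+2\theta_1$, this yields for each fixed $j$

$$e_j=\mu_*+\frac{\pi^2(j+1)^2}{2\tilde\ell^{\,2}}-\frac{2\theta_r\pi^{r+1}(j+1)^{r+1}}{\tilde\ell^{\,r+2}}+O(\ell^{-r-4}).\tag{11}$$

We claim that $e_j+e_n\ne2e_k$ for $j<k<n\le2k+1$ and large $\ell$. This is clear unless $(j+1)^2+(n+1)^2=2(k+1)^2$. In that case strict convexity gives

$$(j+1)^{r+1}+(n+1)^{r+1}>2(k+1)^{r+1},$$

and the third term of (11) removes the resonance. The rest of the spectrum lies above $e_{2k+1}>2e_k-e_0$. Therefore the frequencies

$$\omega_j=e_k-e_j=O(\ell^{-2}),\qquad0\le j<k,$$

are distinct and lie outside the spectrum of $h-e_k$.

*Step 2: modes of the second species.* In this step $L_\pm$ are the scalar operators about $U$. Put $w=U'/U$ and $D=\partial_x-w$. Direct substitution gives

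$$2L_-=D^*D,\qquad2L_+=\kappa^2-\partial_x^2+6w',\qquad DD^*=-\partial_x^2+\frac{\kappa^2B\cosh\kappa x}{1+B\cosh\kappa x}.$$

We use the factorization

$$2DL_+D^*=D^*(\kappa^2-\partial_x^2)D.\tag{12}$$

The difference of its two sides is multiplication by $2(w''-3ww'+w^3-\kappa^2w)'$. This vanishes because $(1/U)'''=\kappa^2(1/U)'$.

For large $\ell$, the potential in $DD^*$ is nonnegative and exceeds $\kappa^2/2$ when $|x|\ge\ell$. Comparison with a square well gives $DD^*\ge c_0\ell^{-2}$ with $c_0>0$. Since $D^*D$ has the same nonzero spectrum and its kernel is spanned by $U$,

$$\|D\zeta\|^2\ge c_0\ell^{-2}\|\zeta\|^2\qquad\text{for }\zeta\perp U.$$

Let $(P,Q)$ be an eigenvector with eigenvalue $\lambda\ne0$, and set $\zeta=DQ/(2\lambda)$. Then $P=D^*\zeta$, and Eq. (12) gives

$$-\lambda^2\zeta=\tfrac14D^*(\kappa^2-\partial_x^2)D\zeta.$$

Hence $\zeta\perp U$, $\lambda$ is imaginary, and $|\lambda|\ge\kappa\sqrt{c_0}/(2\ell)$. The continuous spectrum has $|\lambda|\ge|\mu_2|$. For large $\ell$, neither meets $\pm i\omega_j$.

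Every $P\perp U$ has the form $D^*\zeta$. By (12), $\langle P,L_+P\rangle\ge0$ for such $P$, with equality only for $P\propto U'$. The even function $Z=\partial U/\partial\mu_2$ satisfies $L_+Z=U$, so it follows that $\langle U,Z\rangle\ne0$. Also $L_-(xU)=-U'$ and $\langle U',xU\rangle\ne0$.

The generalized kernel is therefore spanned by $(U',0)$, $(Z,0)$, $(0,U)$ and $(0,xU)$. Its spectral complement is

$$P\perp U,\,xU,\qquad Q\perp U',\,Z.$$

On this subspace $\mathcal L$ is strictly positive. It is coercive in $H^1$, because the essential spectra of $L_\pm$ start at $|\mu_2|>0$.

*Step 3: the branch.* Fix a large $\ell$. Put $u_1=sv$ and divide the first equation in (1) by $s$. Solve for $(v,u_2,\mu_1)$, with $v,u_2\in H^2$, $v$ of parity $(-1)^k$, $u_2$ even and $\langle\chi_k,v\rangle=1$.

At $s=0$ there is the solution $(\chi_k,U,e_k)$. Its linearization is triangular and invertible, since $e_k$ is simple and $L_+$ is invertible on even functions.

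The only nonsmooth terms are $v$ and $u_2$ multiplied by $(g_1s^2v^2+g_2u_2^2)^{1/2}$. They are locally Lipschitz with derivatives $O(|v|+|u_2|)$, and they are smooth where $u_2>0$. Their derivatives are thus uniformly small in the tails, and they converge uniformly on compact intervals as the base solution is approached. The remainder after linearization therefore has an arbitrarily small Lipschitz constant. The contraction principle gives a solution for small $s$ that tends to $(\chi_k,U,e_k)$.

The potentials $F_j$ converge uniformly. So $u_2$ remains the ground state of its linear equation, and $v$ remains the $k$th excited state of its own. This is a multipole of order $k$.

*Step 4: its spectrum.* At $s=0$, $\mathcal A_0$ is the direct sum of the operator of Step 2 and a block with $L_+=L_-=h-e_k$. By Steps 1 and 2, zero is an isolated eigenvalue of algebraic multiplicity six, and $\pm i\omega_j$ are isolated and simple.

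Let $\Pi_0$ be the spectral projection onto these eigenvalues. On $\ker\Pi_0$ the first component is orthogonal to $\chi_0,\dots,\chi_k$. Together with Step 2, this makes $\mathcal L$ coercive there.

The difference $\mathcal A_s-\mathcal A_0$ is a multiplication operator whose norm tends to zero. The corresponding projections $\Pi_s$ therefore converge to $\Pi_0$ in norm, also as maps from $L^2$ to $H^2$. For small $s$ the spectrum splits into three parts.

1. On $\ker\Pi_s$ the conserved form $\mathcal L$ stays coercive, so the spectrum there is imaginary.
2. Near each $\pm i\omega_j$ there is exactly one eigenvalue. It is imaginary by the symmetry $\lambda\mapsto-\lambda^*$.
3. The six-dimensional subspace near zero is invariant under $(P,Q)\mapsto(P,-Q)$. By continuity it has a three-dimensional $Q$ part. This part is spanned by $(u_1,0)$, $(0,u_2)$ and $xu$, all of which are annihilated by $L_+L_-$. Since $\mathcal A_s$ maps the $P$ part into the $Q$ part, $\mathcal A_s^3=0$ on this subspace. All six eigenvalues remain at zero.

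The whole spectrum is imaginary. ∎

## Comparison with monopole solutions

The case $k=0$ of Theorem 1 gives nodeless QDs. Monopoles and multipoles of all orders thus share the flat-top boundary (3). This proves, and extends to every order, the coincidence of the dipole and tripole flat-top boundaries observed in Ref. [5].

A multipole never minimizes the energy at fixed atom numbers. Replacing its nodal component by its modulus preserves the energy and both numbers, but produces corners, which a minimizer cannot have. The stable states of Theorem 2 are therefore excited states.

## To conclude

Multipole QDs exist in every order, with nodes in either species, and also when $g_1=g_2$. Below the single-component cutoffs and for $\mu_1\ne\mu_2$, their existence is decided by one cubic polynomial. Every order has spectrally stable representatives.

Two features of the numerical picture in Ref. [5] remain unproved. Theorem 1(b) does not cover the diagonal, or the continuation of first-species multipoles across it to the fold. Theorem 2 gives spectral stability only for a weak nodal component, just above the cutoff $\mu_2^{co}$, and does not locate the stability boundaries at comparable populations.

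## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[3] G. E. Astrakharchik and B. A. Malomed, Phys. Rev. A **98**, 013631 (2018).

[4] T. Mithun *et al.*, Symmetry **12**, 174 (2020); arXiv:1911.02676.

[5] Y. V. Kartashov and D. A. Zezyulin, arXiv:2408.09979.

[6] E. G. Charalampidis and S. I. Mistakidis, arXiv:2409.19852.

[7] H. Xiao, X. Zhang, J. Liu, X. Du, X.-L. Chen, and Y. Zhang, arXiv:2601.16808.

[8] S. R. Otajonov and F. Kh. Abdullaev, arXiv:2609.30807.

[9] J. Wei and T. Weth, Arch. Ration. Mech. Anal. **190**, 83 (2008).

[10] H. Li and Z.-Q. Wang, arXiv:2005.13860.

[11] M. Struwe, Acta Math. **160**, 19 (1988).

[12] D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).

[13] K. Yagasaki and S. Yamazoe, arXiv:2005.10317.

[14] S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

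[15] G. Rialland, arXiv:2310.01019.
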